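# Infinite Distance Sampling: How one code distance can give the noiseless expectation value without bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum error mitigation can remove the logical errors left by a code of finite distance. Infinite distance extrapolation does this by fitting an ansatz in the distance, but has no error guarantee. Later syndrome-based methods retain biases from noise characterisation and from correlations between decoding windows. We construct an estimator whose mean is exactly the infinite-distance expectation value, using one code distance and only a known range for the physical error rates. It applies to adaptive universal circuits of any size under local circuit-level Pauli noise, provided the decoder has finite range and the logical error rate per block is below a constant. The construction turns syndrome data into exact samples of the unknown faults, and these samples into an unbiased inverse of the correlated logical noise. Its leading sampling overhead approaches that of error cancellation with perfectly known noise. For surface code memories of odd distance $d$, we also show that the best effective distance obtainable from $M$ shots without knowing the rates is exactly $M(d-1)+1$.

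## 1 Introduction

Early fault-tolerant processors will have too few qubits to make logical errors negligible. Quantum error correction (QEC) lowers the error rate by spending qubits, while quantum error mitigation (QEM) lowers the bias of an expectation value by spending shots. We ask whether shots can replace all further growth of the code distance when the error rates are unknown.

Umbrarescu, Higgott and Browne [1], following Wahl et al. [2], approach this question through infinite distance extrapolation (IDE). They fit a sum of exponentials to expectation values measured at several distances and read off its limit. Their simulations of surface code memories show a gain in effective distance. They leave open both rigorous guarantees and the extension to other code families.

Several other combinations of QEC and QEM are known. In [4], probabilistic error cancellation (PEC) [3] is applied to characterised logical gates, and in [5], physical PEC raises the effective distance by two. In [6], spacetime noise is inverted given an error sampler and a known total error probability below $1/2$. In [7, 8], syndromes reduce the sampling cost, using logical channels characterised locally to leading order. In [9], correlated post-selected noise is inverted perturbatively, with decoded errors left as an open direction. In [10–12], logical noise is learned from syndromes.

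The closest work is virtual error cancellation (VEC), by Shtanko et al. [13]. It learns the rates from syndromes and cancels logical errors in universal circuits by reweighting shots. Two biases remain. One comes from learning and decays as the inverse square root of the number of learning shots. The other comes from correlations between layers. It is an $O(p^{\lfloor d/2\rfloor})$ fraction of the logical error at physical error rate $p$, and more shots do not reduce it.

Our method, infinite distance sampling (IDS), removes both biases exactly. We use syndromes to draw fresh fault patterns with exactly the law of the hardware faults. Decoding these patterns classically reveals their logical errors. A first pattern cancels the logical noise to leading order, a second corrects that cancellation near the failures of the first, and so on. Below a threshold this process stops quickly, so nothing is truncated. We prove the following.

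- IDS is exactly unbiased for circuits of any size, with overhead exponential only in the expected number of *logical* failures (Theorem 1).
- The shots spent on not knowing the rates are asymptotically a vanishing fraction of the total (Theorem 2).
- For the memory experiments of [1], any decoder with failure probability below $1/2$ suffices (Theorem 3).
- With at most $M$ shots of such an experiment, the optimal effective distance is $M(d-1)+1$ (Theorem 4).

Section 2 states the model. Section 3 constructs IDS from samples of the faults, and Section 4 obtains those samples from syndromes. Section 5 proves the guarantees and compares them with earlier work. Section 6 discusses limitations. All results are analytical.

## 2 Background

### 2.1 Noise in logical circuits

**Logical circuits.** A circuit consists of $n$ blocks, each a fault-tolerant stabiliser gadget, acting on arbitrary encoded inputs. With magic states and feed-forward, this model is universal. Logical errors already present in the inputs count as part of the ideal circuit.

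The *record* $b$ lists the decoded logical outcomes of a shot. Each block has finitely many variants, for example with or without a conditional $S$ gate. A *schedule* $\beta$ selects one variant per block, and a shot with record $b$ has followed the schedule $\beta(b)$.

Let $G$ be the additive group of logical Pauli errors at all block outputs, together with flips of logical outcomes. Any *frame* $a\in G$ can be inserted in software. Write $\pi(b|\ell)$ for the probability of $b$ in the ideal circuit with $\ell\in G$ inserted. For a function $|f|\le1$, the target is

$$E^*=\sum_b f(b)\,\pi(b|0).$$

Below threshold, this is the infinite-distance limit of the measured expectation value.

**Detector error model (DEM).** Each schedule has a DEM. Let $J$ be the known set of fault mechanisms occurring in any of them, and let $N=|J|$.

**Assumption 1 (independent faults).** Each shot has an independent fault vector $x\in\{0,1\}^J$. Its entries are independent, with unknown means $q_j$ in a known interval $[q_-,q_+]$, where $0<q_-<q_+<1/2$. Mechanisms absent from the schedule have no effect.

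The rates may differ at every location.

**Assumption 2 (local detectors).** There are at most $\chi$ *tests*, each a run with a fixed schedule. Every mechanism $j$ is assigned a test and a set $U_j$ of at most $\chi$ of its detectors, such that:

1. $j$ produces a nonzero pattern $h_j$ on $U_j$, and no other mechanism of that test produces the same pattern;
2. at most $\chi$ mechanisms flip detectors in $U_j$;
3. if $j\ne j'$ share a test, no mechanism flips detectors in both $U_j$ and $U_{j'}$.

This holds with constant $\chi$ for any bounded-degree DEM of distance at least three. After equivalent faults are merged, the mechanisms have distinct nonzero syndromes. Take $U_j$ to contain the detectors of all mechanisms that share a detector with $j$, and assign tests by greedy colouring. Feed-forward is covered whenever a bounded number of schedules contains every mechanism. Examples include the surface code under the SI1000 noise of [1], and LDPC memories with bounded-degree DEMs.

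### 2.2 Quantum error correction (QEC)

**Syndrome weights.** To include syndrome-aware mitigation, each block may have a weight $\omega_i\in[0,1]$ computed from nearby detectors. The weight of a shot is $\Omega=\prod_i\omega_i$. The choice $\omega_i=1$ is always allowed, and $\omega_i=0$ rejects the shot.

**Assumption 3 (local decoding).** There are known functions $L_i^\beta(x)\in G$ and $\omega_i^\beta(x)$, depending only on the entries of $x$ in a set $J_i$, such that for every frame $a$ and record $b$,

$$\mathbb E\big[\Omega\,\mathbf 1\{\text{record}=b\}\mid a\big]=\mathbb E_x\Big[\Big(\prod_i\omega_i^\beta(x)\Big)\,\pi\Big(b\,\Big|\,a+\sum_iL_i^\beta(x)\Big)\Big],\qquad \beta=\beta(b). \tag{1}$$

Call distinct blocks *adjacent* if their sets $J_i$ intersect, and let $B(i)$ consist of $i$ and its neighbours. Each block has at most $\Delta$ neighbours. The variants on which the functions of the blocks in $B(i)$ depend take at most $v$ joint values.

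A fixed schedule has $v=1$. The logical errors of adjacent blocks may be arbitrarily correlated.

Assumption 3 describes decoders whose correction in a block depends on detectors a bounded number of blocks away, as in parallel-window and modular decoding [14, 15]. The reason is the ideal-decoder argument of [16]. For a fixed schedule, the faults and the correction together trigger no detector, so they fix the residual code syndrome at each block boundary locally. Insert a minimum-weight Pauli with that syndrome twice, once on each side of the boundary. Every block then maps code states to code states, and so acts ideally up to a locally determined $L_i^\beta$. By causality, the adaptive circuit returns $b$ with the same probability as the fixed schedule $\beta(b)$.

**Error parameters.** Block $i$ is *active* in $x$ if $L_i^\beta(x)\ne0$ or $\omega_i^\beta(x)\ne1$ for some $\beta$. Let $\varepsilon$ bound the probability that any given block is active. Define

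$$\kappa=1+v,\qquad \xi_i=\max_\beta(1-\omega_i^\beta)+\kappa\max_\beta\omega_i^\beta\mathbf 1\{L_i^\beta\ne0\},\qquad \mu=\sum_i\mathbb E\,\xi_i .$$

With a fixed schedule and no weights, $\varepsilon$ bounds the logical error rate per block, and $\mu$ is twice the expected number of failed blocks.

### 2.3 Quantum error mitigation (QEM)

PEC samples frames from a signed inverse of the noise, which it must know. IDE needs only the means $E_{d'}$ at distances $d'\le d$. These means cannot certify a large improvement when each patch has its own unknown rates.

To see this, take memories with $E_{d'}=(1-2P_{d'})E^*$ and failure probabilities $0<P_d\le P_{d'}<1/2$. Put $g=(1-P_d)/(1-2P_d)$. Since $g(1-2P_{d'})<1$, continuity lets us lower the rates of each patch until $1-2P_{d'}$ has been multiplied by $g$. Now replace the input by one with expectation value $E^*/g$. Every mean is unchanged, but the target has moved by at least $|E^*|P_d$.

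On one of these two devices, any function of the means therefore errs by at least a quarter of the original bias $2|E^*|P_d$. IDS avoids this obstruction by using the syndromes.

## 3 Infinite distance sampling (IDS)

In this section we suppose that independent copies of $x$ can be drawn.

### 3.1 Analytics of the logical noise

Consider families $u=(u^\beta)_\beta$ of real functions on $G$, multiplied by convolution separately for each $\beta$. They form a commutative algebra whose unit is the point mass $1=\delta_0$. The norm

$$\|u\|=\sum_{a\in G}\max_\beta|u^\beta(a)|$$

is submultiplicative, by the triangle inequality. Put

$$X_i^\beta(x)=\omega_i^\beta(x)\,\delta_{L_i^\beta(x)}-1,\qquad \Lambda=\mathbb E\prod_i(1+X_i).$$

The right side of (1) is $\sum_\ell\Lambda^\beta(\ell)\pi(b|a+\ell)$, so $\Lambda$ is the noise to be inverted. We have $X_i=0$ for an inactive block, and $\|X_i\|\le\kappa$ always.

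A *polymer* is a nonempty connected set of blocks. Two polymers are *compatible* if they are disjoint and no block of one is adjacent to a block of the other. Compatible polymers depend on disjoint entries of $x$. Expanding the product and splitting each set of blocks into connected components gives

$$\Lambda=\sum_{\mathcal F}\prod_{\gamma\in\mathcal F}w(\gamma),\qquad w(\gamma)=\mathbb E\prod_{i\in\gamma}X_i, \tag{2}$$

where $\mathcal F$ ranges over families of pairwise compatible polymers.

A *heap* is a finite, possibly empty, sequence $(\mathcal F_1,\mathcal F_2,\dots)$ of nonempty such families, in which every polymer of $\mathcal F_{r+1}$ is incompatible with some polymer of $\mathcal F_r$. The Cartier–Foata theorem [17] states that, as formal power series in commuting variables $w(\gamma)$,

$$\Big(\sum_{\mathcal F}\prod_{\gamma\in\mathcal F}w(\gamma)\Big)\Big(\sum_{\text{heaps}}\prod_r\prod_{\gamma\in\mathcal F_r}(-w(\gamma))\Big)=1. \tag{3}$$

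We estimate each layer of the heaps from its own copies. Fix $m\ge1$, take independent copies $x^{r,k}$ for $r\ge1$ and $1\le k\le m$, and define

$$\hat w_r(\gamma)=\frac1m\sum_{k=1}^m\prod_{i\in\gamma}X_i(x^{r,k}),\qquad R=\sum_{\text{heaps}}\prod_r\prod_{\gamma\in\mathcal F_r}(-\hat w_r(\gamma)). \tag{4}$$

### 3.2 Decomposition into clusters

A *site* $\sigma=(i,r,k)$ is active if block $i$ is active in $x^{r,k}$. Write $\xi_\sigma=\xi_i(x^{r,k})$. Two sites $(i,r,k)$ and $(i',r',k')$ with $i'\in B(i)$ are *linked* if $|r-r'|\le1$. They *overlap* if, moreover, $(r,k)=(r',k')$. Pairwise non-overlapping sites depend on disjoint random variables, so they are mutually independent.

A *cluster* is a connected component of the active sites, under linking, that meets layer 1. It is *simple* if all its sites overlap pairwise.

**Lemma 1.** If all clusters are finite, then $R=\prod_KR_K$, where $R_K$ depends only on the sites of the cluster $K$ and $\|R_K\|\le(1+\kappa)^{|K|}$. Moreover,

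$$\sum_{\text{heaps}}\prod_r\prod_{\gamma\in\mathcal F_r}\|\hat w_r(\gamma)\|\le\bar Q:=\prod_K(1+\kappa)^{|K|}. \tag{5}$$

For a simple cluster,

$$\|R_K\|^2\le1+\frac{2+\kappa/m}{m}\sum_{\sigma\in K}\xi_\sigma. \tag{6}$$

*Proof.* Expand the averages in (4). Each term is a heap with a copy index attached to every polymer. The set of sites used determines the term, because the polymers of a layer are the connected components of its blocks.

In a nonzero term, every site is active and is joined to layer 1 through the polymers below it, so it lies in a cluster. Incompatible polymers in consecutive layers lie in the same cluster. Polymers of one layer in different clusters are compatible. Choosing a term is therefore the same as choosing one term within each cluster, which gives the factorisation. Each site contributes a factor of norm at most $\kappa$. Summing over subsets of each cluster gives the bound on $\|R_K\|$ and (5).

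A simple cluster lies in one copy of layer 1, and its blocks are mutually adjacent. Its nonempty heaps are thus single polymers, one for each nonempty subset of $K$. Hence

$$R_K=1-V/m,\qquad V^\beta=\omega_K^\beta\,\delta_{L_K^\beta}-1,$$

where $\omega_K$ is the product of the weights in $K$ and $L_K$ is the sum of the errors. As $\beta$ varies, $L_K^\beta$ takes at most $v$ values. It follows that $\|V\|\le\kappa$ and

$$\|V\|\le\max_\beta(1-\omega_K^\beta)+\kappa\max_\beta\omega_K^\beta\mathbf 1\{L_K^\beta\ne0\}\le\sum_{\sigma\in K}\xi_\sigma .$$

Squaring $1+\|V\|/m$ gives (6). ∎

Let $Q=\prod_K\|R_K\|$, and let $\tau$ be the first layer that meets no cluster. The event $\tau>r$ says that a path of linked active sites joins layer 1 to layer $r$, so it depends only on the first $r$ layers. Set

$$D=3m(\Delta^2+1),\qquad z_s=(1+\kappa)^{s(\Delta+1)},\qquad \varepsilon_0=\frac1{2eDz_2}.$$

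**Lemma 2.** If $\varepsilon\le\varepsilon_0$, then for all $r\ge1$,

$$\Pr[\tau>r]\le mn\varepsilon\,2^{1-r},\qquad \mathbb E\,Q^2\le\exp\Big[\Big(2+\frac\kappa m\Big)\mu+\frac{mz_2}{\varepsilon_0}\,n\varepsilon^2\Big].$$

If $s\ge2$ and $2eDz_s\varepsilon\le1$, then also $\mathbb E\,\bar Q^s\le\exp(2mnz_s\varepsilon)$.

*Proof.* We use a thinning argument of the kind used by Beck [18]. Form an auxiliary graph by joining sites whose layers differ by at most one and whose blocks are at distance at most two. Its degree is at most $D$. Call a set of sites *sparse* if it is connected in this graph, meets layer 1, and contains no overlapping pair.

In a graph of maximum degree $D$, a vertex lies in at most $(eD)^{u-1}$ connected sets of size $u$ [19]. The expected number of fully active sparse sets of size $u$ is therefore at most

$$mn\,(eD)^{u-1}\varepsilon^u. \tag{7}$$

Given a cluster $K$, choose one of its sites in layer 1. Call a site *covered* if it equals or overlaps a chosen site. While $K$ has uncovered sites, choose one that is linked to a covered site of $K$. This is possible because $K$ is connected, and the chosen set remains sparse.

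Each choice covers at most $\Delta+1$ sites, all in one layer. A cluster meeting $r$ layers thus contains an active sparse set of size $r$, and (7) gives the bound on $\tau$. In particular, all clusters are almost surely finite.

The final chosen set $I(K)$ satisfies $|K|\le(\Delta+1)|I(K)|$. If $K$ is not simple, we can ensure $|I(K)|\ge2$. This is automatic unless $K$ lies in one copy, and in that case we start from a member of a non-overlapping pair. Lemma 1 now gives

$$Q^2\le\prod_{K\text{ simple}}\Big(1+\frac{2+\kappa/m}{m}\sum_{\sigma\in K}\xi_\sigma\Big)\prod_{K\text{ not simple}}\big(1+z_2^{|I(K)|}\big).$$

Expand this product. Each term is a distinct family of sparse sets, all of whose sites are pairwise non-overlapping. A singleton $\{\sigma\}$ carries the weight $(2+\kappa/m)\xi_\sigma/m$. A larger set $I$ carries $z_2^{|I|}\mathbf 1\{I\text{ is active}\}$.

Enlarge the sum to all such families. The weights within a family are independent, so the expectation is at most the exponential of the total mean weight of all sparse sets. By (7), this total is at most

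$$(2+\kappa/m)\mu+mn\sum_{u\ge2}(eD)^{u-1}(z_2\varepsilon)^u\le(2+\kappa/m)\mu+2eDz_2^2\,mn\varepsilon^2,$$

which proves the bound on $\mathbb E\,Q^2$. Finally, $\bar Q^s\le\prod_K(1+z_s^{|I(K)|})$. The same expansion, with weight $z_s^{|I|}$ for every size including one, proves the last claim. ∎

**Lemma 3.** If $\varepsilon\le\varepsilon_0$, then $\Lambda\,\mathbb E R=1$.

*Proof.* The factors $\hat w_r(\gamma)$ of one heap are independent, since different layers use different copies and compatible polymers use disjoint entries. Each has mean $w(\gamma)$. By (5) and Lemma 2,

$$\sum_{\text{heaps}}\prod\|w(\gamma)\|\le\mathbb E\sum_{\text{heaps}}\prod\|\hat w_r(\gamma)\|\le\mathbb E\,\bar Q<\infty .$$

We may therefore take the expectation of (4) term by term, and evaluate (3) at the weights (2). ∎

### 3.3 The protocol

1. Draw layers of $m$ copies, stopping at layer $\tau$. Compute each $R_K$, and return zero if one vanishes.
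2. For each cluster, draw $a_K\in G$ with probability $p_K(a_K)=\max_\beta|R_K^\beta(a_K)|/\|R_K\|$.
3. Run one *main shot* with the frame $a=\sum_Ka_K$, obtaining $b$ and $\Omega$.
4. Return

$$\hat E=\Omega\,f(b)\prod_K\frac{R_K^{\beta(b)}(a_K)}{p_K(a_K)}. \tag{8}$$

The frame is fixed before the shot, and the schedule enters only through the final factor. The protocol thus never has to anticipate a feed-forward decision. By construction, $|\hat E|\le\Omega Q$.

## 4 Bypassing noise characterisation

Drawing the copies from estimated rates would reintroduce a bias. We use Bernoulli factories instead, which turn tosses of a coin with unknown heads probability $y$ into one toss with heads probability $\varphi(y)$.

Nacu and Peres [20, Theorem 2] prove the following. If $I\subset(0,1)$ is a closed interval and $\varphi:I\to(0,1)$ is real analytic, then such a factory exists, and for each $y\in I$ its number of tosses has an exponentially decaying tail.

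The tail bound can be taken uniform on $I$. Replacing $y$ by $y'$ multiplies the probability of needing more than $t$ tosses by at most $\max\{y'/y,(1-y')/(1-y)\}^t$. Each tail bound therefore extends to a neighbourhood, and $I$ is compact.

**Lemma 4.** Under Assumptions 1 and 2, the detectors of test shots can be converted into independent vectors with exactly the law of $x$. Producing a possibly random number $t\ge1$ of them takes at most $C(\mathbb E t+\log N)$ shots in expectation, where $C$ depends only on $q_\pm$ and $\chi$.

*Proof.* Fix $j$. For $T\subseteq U_j$, let $c_T$ be the mean of $(-1)^{\text{parity of the detectors in }T}$. Then $c_T\in[c_{\min},1]$, where $c_{\min}=(1-2q_+)^\chi$. Write $\lambda_l=-\frac12\log(1-2q_l)$, and let $h_l$ be the pattern of mechanism $l$ on $U_j$. Independence gives

$$\log c_T=\sum_l\lambda_l\big((-1)^{|h_l\cap T|}-1\big).$$

Since $h_j$ is nonzero and unique, orthogonality of characters gives the inversion formula known from DEM estimation [21]:

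$$\lambda_j=2^{-|U_j|}\sum_{T\subseteq U_j}(-1)^{|h_j\cap T|}\log c_T. \tag{9}$$

We realise (9) with coins in three steps. Put $H=4\log(1/c_{\min})$.

1. Flip the observed parity of $T$ with probability $1/4$. The result is odd with probability $y=\frac12-\frac{c_T}4\in[\frac14,\frac12-\frac{c_{\min}}4]$.
2. On this interval, the functions $\frac12\pm H^{-1}\log(2-4y)$ are analytic with values in $[\frac14,\frac34]$. Choose $T$ uniformly and run the factory with sign $(-1)^{|h_j\cap T|}$. By (9), the resulting coin has heads probability $y'=\frac12+\lambda_j/H$.
3. The bounds on $q_j$ confine $y'$ to a known closed interval inside $(\frac12,1)$. There, $\frac12(1-e^{-H(2y'-1)})$ is analytic with values in $[q_-,q_+]$. Its factory returns heads with probability exactly $q_j$.

Let $S$ be the number of shots of its test that one output consumes. If $S>u$, then either the last factory used more than $\alpha u$ tosses, or its first $\lfloor\alpha u\rfloor$ tosses cost more than $u$ shots. For a small constant $\alpha$, both events have probability exponentially small in $u$. Hence $\mathbb E\,e^{\theta S}\le e$ for some $\theta>0$ depending only on $q_\pm$ and $\chi$.

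Cycle through the tests and run this procedure for all $j$ in parallel. Mechanisms assigned to different tests read different shots. Mechanisms sharing a test read independent detectors, by Assumption 2. Successive outputs use fresh shots. All outputs are therefore independent, and the $t$-th outputs together form the $t$-th copy.

By Markov's inequality, the first $t$ outputs for a given $j$ take more than $(2t+\log N+u)/\theta$ cycles with probability at most $e^{-t-u}/N$. Summing over $j$ and $t$ shows that, with probability at least $1-e^{-u}$, no $j$ and no $t$ exceed this bound. Integrating over $u$ proves the claim, including for random $t$. ∎

## 5 Performance guarantees

### 5.1 Universal circuits

Let $A=\max_a\mathbb E[\Omega^2\mid a]\le1$.

**Theorem 1.** Suppose Assumptions 1–3 hold and $\varepsilon\le\varepsilon_0$. For every circuit size, input state and function $|f|\le1$,

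$$\mathbb E\hat E=E^*,\qquad \mathbb E\hat E^2\le\Gamma:=A\exp\Big[\Big(2+\frac\kappa m\Big)\mu+\frac{mz_2}{\varepsilon_0}\,n\varepsilon^2\Big].$$

One output uses one main shot and $O(m\log(2+mn\varepsilon)+\log N)$ test shots in expectation. Given the copies, its expected classical cost is polynomial in $m$, $n$ and the cost of evaluating $L_i^\beta$ and $\omega_i^\beta$.

*Proof.* Condition on the copies. The probabilities $p_K$ cancel the denominators in (8), and summing over the $a_K$ convolves the $R_K$. By (1) and Lemma 1,

$$\mathbb E[\hat E\mid\text{copies}]=\sum_bf(b)\sum_\ell(R\Lambda)^{\beta(b)}(\ell)\,\pi(b|\ell). \tag{10}$$

By Lemma 3, the mean of (10) is $E^*$. The second moment follows from $|\hat E|\le\Omega Q$ and Lemma 2. That lemma also gives $\mathbb E\tau=O(\log(2+mn\varepsilon))$, so Lemma 4 with $t=m\tau$ bounds the test shots.

For one schedule, $R_K$ expands into at most $3^{|K|}$ point masses. At most $v^{|I(K)|}$ choices of variants affect it. The product of these numbers is at most $z_2^{|I(K)|}$. By (7), its expected sum over clusters is bounded by a geometric series with first term $mnz_2\varepsilon$ and ratio at most $1/2$. Polynomial bookkeeping factors preserve convergence. ∎

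The threshold $\varepsilon_0$ concerns *logical* errors and is independent of $n$. For a chain of blocks with $\Delta=2$ and $v=m=1$, it is $1/(30e\cdot729)\approx1.7\times10^{-5}$. The theorem therefore applies at any physical error rate below the decoder's threshold, once $d$ exceeds a value independent of the circuit size. No sequence of codes with closely spaced distances is needed.

**Robustness to drift.** The rates need only stay constant during the logarithmically many shots, on average, that produce one output. They may change arbitrarily between outputs, subject to the same assumptions. Each output is then unbiased given the past, so the average of $M$ outputs has mean squared error at most $\Gamma/M$, with $\Gamma$ taken at its worst value.

### 5.2 Cost of the test shots

When the rates are stationary, the copies can be recycled without creating a bias.

**Theorem 2.** Under Assumptions 1–3, fix $q_\pm,\chi,\Delta,v,m$ and an upper bound on $n\varepsilon$. There is a constant $C$ such that, for all sufficiently small $\varepsilon$ and every $M$, an exactly unbiased estimator of $E^*$ has variance at most

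$$\frac{\Gamma+C\varepsilon^{1/6}}M .$$

It uses $M$ main shots and at most $C\big(\varepsilon^{1/6}M+\log(2NM)\big)$ test shots in expectation.

*Proof.* We use hypercontractivity in the manner of Talagrand [22]. Let $F=\sum_SF_S$ be the orthogonal (Efron–Stein) decomposition of a function of independent bits, each taking either value with probability at least $q_-$. With $\eta=3/\sqrt{q_-}$, the general hypercontractivity theorem [23, Chapter 10] gives

$$\sum_S\eta^{-|S|}\|F_S\|_2^2\le\|F\|_{4/3}^2. \tag{11}$$

Martingale convergence extends this to square-integrable functions of countably many bits.

For each $(r,k)$, use Lemma 4 to create a pool of

$$t_r=\big\lceil\max\{\eta,\,2^{-r}\varepsilon^{1/6}M\}\big\rceil$$

vectors, generating a layer only when it is first needed. For each main shot, take each entry of $x^{r,k}$ from an independently and uniformly chosen vector of its pool. The copies of any one main shot have exactly the law assumed in Theorem 1. The average of the $M$ outputs is thus unbiased, with variance at most $\Gamma/M$ plus the covariance of two outputs.

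Let $g$ be the function (10) of the copies. For two main shots, an entry in layer $r$ comes from the same pool vector with probability $1/t_r$ and is otherwise independent. These choices are independent across entries. Writing $r(\iota)$ for the layer of entry $\iota$,

$$\mathrm{Cov}=\sum_{S\ne\emptyset}\|g_S\|_2^2\prod_{\iota\in S}t_{r(\iota)}^{-1}.$$

For a site $\sigma=(i,r,k)$, let $\nabla_\sigma g$ be $g$ minus its average over the entries $J_i$ of $x^{r,k}$. Its components are the $g_S$ for which $S$ meets those entries. Every nonempty $S$ with $g_S\ne0$ meets the entries of some site. Since all $t_r\ge\eta$, (11) gives

$$\mathrm{Cov}\le\sum_{\sigma=(i,r,k)}\frac\eta{t_r}\,\|\nabla_\sigma g\|_{4/3}^2 .$$

Resampling those entries changes $g$ only if $\tau\ge r$ and some block of $B(i)$ is active in $x^{r,k}$, before or after resampling. The first event depends only on earlier layers. The change therefore has probability at most $2(\Delta+1)\varepsilon\Pr[\tau\ge r]=O(2^{-r}\varepsilon)$.

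Also $|g|\le\bar Q$, so Lemma 2 gives $\|g\|_{12}=O(1)$ for small $\varepsilon$. Jensen's and Hölder's inequalities, with $\frac34=\frac1{12}+\frac23$, yield $\|\nabla_\sigma g\|_{4/3}=O((2^{-r}\varepsilon)^{2/3})$. Hence

$$\mathrm{Cov}=O\Big(n\varepsilon^{4/3}\sum_{r\ge1}\frac{2^{-r/3}}{\varepsilon^{1/6}M}\Big)=O\Big(\frac{\varepsilon^{1/6}}M\Big).$$

By Lemma 2 and a union bound, the deepest layer needed by any main shot has mean $O(\log 2M)$. The pools therefore contain $O(\varepsilon^{1/6}M+\log2M)$ vectors in expectation, and Lemma 4 bounds the test shots. ∎

### 5.3 Memory experiments

#### 5.3.1 Arbitrary decoders

A memory experiment with one measured observable, as in [1], can be treated as a single block with $G=\mathbb F_2$ and $\omega=1$. Assumption 3 then holds for every decoder.

**Theorem 3.** Under Assumptions 1 and 2, let the decoder fail with probability $P<1/2$. Choose $m$ so that $\rho^2:=4P^2+4P(1-P)/m<1$. Then, for every input state,

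$$\mathbb E\hat E=E^*,\qquad \mathbb E\hat E^2\le(1-\rho)^{-2}.$$

One output uses $O(m(1-P)^{-m}+\log N)$ shots in expectation.

*Proof.* There is only one polymer, so $R=\sum_{u\ge0}\prod_{r\le u}(-\hat w_r)$. This is a randomised Neumann series, related to the expansions of [6, 24]. The norm $\|\hat w_r\|$ is twice the fraction of failed copies in layer $r$, so its second moment is $\rho^2$. Independence and Minkowski's inequality give $(\mathbb E\|R\|^2)^{1/2}\le\sum_u\rho^u$ and justify termwise expectation. Thus $\mathbb ER=\sum_u(1-\Lambda)^u=\Lambda^{-1}$, and (10) gives the mean.

There is at most one cluster, so $Q=\|R\|$. Finally, $\tau$ is geometric with mean $(1-P)^{-m}$, and Lemma 4 applies. ∎

#### 5.3.2 A fixed number of shots

IDS uses a random number of shots. We now determine what a fixed budget can achieve.

A memory shot returns a syndrome and an undecoded outcome $y=y_0(-1)^{u\cdot x}$. Here $u$ marks the mechanisms that flip the observable, and $y_0=\pm1$ is independent of $x$ with unknown mean $E^*$. A *representative* of $u$ is a parity of mechanisms that differs from $u$ by a sum of detectors.

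We drop the lower bound on the rates and let $p=\max_jq_j\to0$ at a fixed circuit of distance $d=2t+1$. An estimator has *order* $s$ if its bias is $O(p^s)$ for every $E^*\in[-1,1]$. Minimum-weight decoding has order $t+1$, so order $s$ corresponds to effective distance $2s-1$.

**Theorem 4.** An estimator that uses at most $M$ shots of this experiment and does not know the rates has order at most $Mt+1$. This order is attained whenever $u$ has $d$ representatives with disjoint supports. The optimal effective distance is then

$$d_{\rm eff}=M(d-1)+1 .$$

The surface code has such representatives under circuit-level noise. In its matching graph, the two boundaries are at distance $d$. For $1\le k\le d$, take the edges joining vertices at distances $k-1$ and $k$ from one boundary.

*Proof. Upper bound.* Give rate $(1-\zeta)/2$ to the $d$ mechanisms of a minimum-weight undetected logical fault, and rate zero to all others. The probability of a syndrome together with the outcome $y$ is

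$$\tfrac12\big(P_+(\zeta)+yE^*P_-(\zeta)\big),$$

where $P_\pm$ are polynomials of degree at most $d$. Complementing the $d$ faults sends $\zeta$ to $-\zeta$, preserves the syndrome and flips $y$. Thus $P_+$ is even, of degree at most $2t$, and $P_-$ is odd. Inserted Paulis only relabel these data.

The mean of an $M$-shot estimator is consequently a polynomial in $E^*$. Its linear coefficient $\Phi(\zeta)$ is odd and has degree at most $2Mt+1$. Order $s\ge1$ requires $\Phi(\zeta)=1+O((1-\zeta)^s)$. The nonzero even polynomial $\Phi'$ then vanishes to order at least $s-1$ at both $1$ and $-1$. Hence $2(s-1)\le2Mt$.

*Construction.* The representatives turn each shot into $d$ copies of $y_0$, flipped independently with probabilities $O(p)$. Let $c_k$ count the shots in which copy $k$ is flipped, and let $|c|=\sum_kc_k$. Given $c$, the flips of each copy are placed uniformly among the shots, whatever the rates.

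Decode each shot by majority, and let $\hat c$ be the count vector of the inferred flips. If every shot has at most $t$ flips, then $\hat c=c$ and every majority is correct. Otherwise $|\hat c|<|c|$.

Return $W(\hat c)$ times the majority of the first shot. Let $\psi=\pm1$ indicate whether that majority is correct. We choose the function $W$ so that

$$\mathbb E[W(\hat c)\,\psi\mid c]=1\qquad\text{for all }|c|\le Mt. \tag{12}$$

These equations do not involve the rates and are triangular in $|c|$. The diagonal coefficient is the conditional probability that every shot has at most $t$ flips. To see that it is positive, deal the flips cyclically to the shots, one copy after another. No shot receives the same copy twice, since $c_k\le M$, and each receives at most $\lceil|c|/M\rceil\le t$ flips.

Thus (12) has a solution. The bias comes only from $|c|>Mt$, which has probability $O(p^{Mt+1})$. ∎

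For $d=3$ and $M=2$, the solution is $W=2$ when the two shots show flips in different positions, and $W=1$ otherwise. Two shots at distance three then have the bias exponent of distance five.

The mean of a fixed-budget estimator is polynomial in the rates. Exact unbiasedness on $[q_-,q_+]^J$ would therefore extend to all rates, contradicting Theorem 4. The random stopping in IDS is necessary.

### 5.4 Comparison with earlier methods

| Method | Information about the noise | Remaining bias |
|---|---|---|
| IDE [1] | Ansatz in $d$ | No guarantee |
| Physical PEC [5] | Known rates | $O(p^{\lceil d/2\rceil+1})$ |
| Syndrome-aware PEC [7, 8] | Characterised logical channels | Error of that characterisation |
| VEC [13] | Rates learned from syndromes | Learning error, and $O(p^d)$ per block from correlations |
| IDS | Mechanisms and a range for the rates | Zero |

To compare sampling costs, take a fixed schedule and independent blocks, the setting in which leading overheads are usually quoted. Then $A\le\exp[-\sum_i\mathbb E(1-\omega_i^2)]$, and Theorem 1 gives

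$$\log\Gamma\le\sum_i\mathbb E\big[(1-\omega_i)^2+4\omega_i\mathbf 1\{L_i\ne0\}\big]+O\big(n\varepsilon/m+m^2n\varepsilon^2\big).$$

Let each block fail with probability $P$, and take $\varepsilon\to0$ followed by $m\to\infty$. Three known rates are recovered.

- With $\omega_i=1$, the cost per block is $4P$, as for PEC with known noise [4].
- Let $P_s\le1/2$ be the failure probability given the syndrome. The weight $1-2P_s$ costs $\mathbb E[4P_s(1-P_s)]$, the fine-grained rate of [7] for one type of logical error. Rounding the weight to one when $P_s<\theta$ keeps $\varepsilon=O(P/\theta)$ and increases the cost by a factor of at most $1/(1-\theta)$.
- Reject when a second decoder, with failure probability $P'$, disagrees with the first. The cost is at most $P+5P'$. As $P'/P\to0$, the overhead approaches the inverse probability of an error-free run, the limit reported for VEC [13].

A poor choice of weights can increase the variance of IDS. It cannot bias the result while $\varepsilon\le\varepsilon_0$.

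### 5.5 Resource savings

Suppose $\varepsilon\le ce^{-\alpha d}$. For QEC alone, the union bound guarantees accuracy $\delta$ at distance $\alpha^{-1}\log(2cn/\delta)$. Theorem 1 gives $\Gamma=O(1)$ once

$$d\ge\alpha^{-1}\log\big(c\max\{n,\,mz_2/\varepsilon_0\}\big),$$

independently of $\delta$. Averaging $O(\delta^{-2})$ outputs then achieves root-mean-square error $\delta$. A saving of this kind was identified in [4] for characterised logical gates. Here it holds with unknown rates and correlated logical errors.

## 6 Conclusion

The infinite-distance expectation value can be estimated without bias at a single code distance. This supplies the guarantee missing from IDE, extends beyond memories and topological codes, and removes the learning and correlation biases of later methods.

The guarantee has limits. It assumes independent Pauli faults from a known list of mechanisms. Theorems 1 and 2 need a decoder of finite range, which excludes global decoders and sequential windows whose influence propagates indefinitely. Unlike the methods of [8, 13], IDS modifies the Pauli frame, and we do not improve their leading sampling exponents. We have not evaluated the constants or classical cost of the Bernoulli factories, and our other constants are loose, so we claim no advantage at a particular finite shot budget.

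Natural next steps are efficient factories for matching graphs, an extension to decoders whose influence decays with range, and a version of Theorem 4 with constants uniform in the circuit size.
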